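\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\tC}{\tilde C}
\newcommand{\tD}{\tilde D}

\begin{document}

\begin{center}
{\large\bf Complete Symmetry Algebra, Rigidity and Action Principle\\
for the $osp(L,2M)$ Invariant Equations\\ in Generalized (Super)Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
All local symmetries and local deformations of the $sp(2M)$ invariant field equations in the space of symmetric $M\times M$ matrices are determined in the following ranges. For fields of rank $r\le M-1$, every local symmetry is the sum of a conformal higher spin transformation and a shift by a solution. For $r\le M-2$, every consistent local deformation is removed by a local field redefinition, to all orders in the coupling constant. No symmetry of the deformation is assumed, not even translation invariance. Both bounds are sharp. For $r=1$ the results hold in the $osp(L,2M)$ superspace with any $L$. To first order, the vertices that couple the multiplet to other fields reduce to flat higher spin connections.

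An $sp(2M)$ invariant variational principle for the scalar and svector equations is found for every $M\ge2$. The Lagrangian is an $(M+1)$-form built from two multiplets and finitely many auxiliary fields.
\end{abstract}

\section{Introduction}

The tower of $4d$ massless fields of all spins carries an action of $sp(8)$, which becomes geometric in a ten-dimensional space \cite{F,BLS}. Vasiliev \cite{V} found the corresponding field equations in the space $\M_M$ with real coordinates $X^{\ga\gb}=X^{\gb\ga}$, $\ga,\gb=1,\dots,M$. For a scalar $c$ and a svector $c_\ga$ they are
\be\label{eqs}
(\p_{\ga\gb}\p_{\gamma\delta}-\p_{\ga\gamma}\p_{\gb\delta})\,c=0\,,\qquad
\p_{\ga\gb}c_\gamma-\p_{\ga\gamma}c_\gb=0\,,
\ee
where $d=dX^{\ga\gb}\p_{\ga\gb}$. He showed that they are equivalent to the unfolded equation
\be\label{unf}
DC(y|X)=0\,,\qquad
D=d-dX^{\ga\gb}\frac{\p}{\p y^\ga}\cdot\frac{\p}{\p y^\gb}\,,
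\ee
and that the higher spin algebra $hu(m,n|2M)$ acts on a system of $m$ scalars and $n$ svectors. He also extended the system to the $osp(L,2M)$ invariant superspace. If each $y^\ga$ is an $O(r)$ vector and the dot is the scalar product, (\ref{unf}) describes the fields of rank $r$, classified by Gelfond and Vasiliev \cite{GVrank}. The system (\ref{eqs}) has rank one.

The construction of \cite{V} does not tell whether there are further symmetries. Two other problems were raised there explicitly: whether the equations have nonlinear deformations, and what their Lagrangian is.

The strongest results on interactions known to us are as follows. Supergravity in tensorial superspace has no dynamical solutions of its constraints \cite{BPST}. The $4d$ current interactions break $sp(8)$ to $su(2,2)$, although this leaves room for other vertices \cite{GVsym}. For $M>2$, unbroken $Sp(2M)$ symmetry and current conservation force certain three-point functions to be those of a free theory \cite{SST}. Each of these results assumes a symmetry or a particular form of coupling. Breaking or gauging $Sp(2M)$ was therefore proposed as a way to obtain interactions \cite{SST,ST}. We are not aware of any action for (\ref{eqs}) in $\M_M$ with $M>2$.

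We call a function \emph{local} if it is a smooth function of $X$ and of finitely many derivatives of the fields. We work on a convex open set $U\subset\M_M$, with any finite set of irreducible fields of a given rank $r\ge1$. The following statements are proved.

\medskip\noindent
{\bf (A)} \emph{For $M\ge r+1$, every local infinitesimal symmetry is the sum of a higher spin transformation and a shift by a solution. For $m$ scalars and $n$ svectors, the symmetries that preserve the zero solution form exactly the complexification $hgl(m,n|2M;\C)$ of $hu(m,n|2M)$.}

\medskip\noindent
{\bf (B)} \emph{For $M\ge r+2$, every consistent deformation of (\ref{unf}) that is a formal series in a coupling constant with local coefficients is removed by a field redefinition of the same kind.}

\medskip\noindent
{\bf (C)} \emph{Let $M\ge r+2$, and add any system of other fields that has no local first integrals except constants. Every consistent first-order vertex in the equation for $C$, polynomial in $C$ and vanishing at $C=0$, is equivalent to a minimal coupling to a higher spin connection that is closed on shell.}

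\medskip\noindent
{\bf (D)} \emph{For $r=1$ and $M\ge2$, the $(M+1)$-form (\ref{L}) is $sp(2M)$ invariant. Its integrals over all $(M+1)$-dimensional surfaces are stationary if and only if its two multiplets obey (\ref{eqs}) and its auxiliary fields equal their symmetrized derivatives.}
\medskip

The bounds in (A) and (B) cannot be lowered, and for $r=1$ both statements hold in superspace for all $L$. Since no symmetry is assumed in (B), breaking $Sp(2M)$ does not produce local interactions in $\M_M$. Statement (C) is the corresponding first-order obstruction to gauging.

The reason for (B) is easy to see at rank one. Plane waves have momenta $p_{\ga\gb}=\gl_\ga\gl_\gb$. The sum of two such momenta is on shell only if the two $\gl$'s are collinear, which is a condition of codimension $M-1$. A consistent cubic vertex can be removed away from this locus. For $M\ge3$ the field redefinition has no pole on the locus either, since poles occur in codimension one. Vertices linear in $C$, such as mass terms and background fields, need a separate and longer argument.

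Several ingredients come from earlier work. The cohomological description of deformations of unfolded systems is standard; see, e.g., \cite{GVsym}. Linear symmetries of the Laplace equation, which include the case of the $M=2$ scalar, were classified in \cite{ShSh,E}. The part of (A) concerning linear symmetries with polynomial coefficients is a Fourier transform of the lifting problem for differential operators on invariants and covariants, treated by Levasseur and Stafford \cite{LS} and by Schwarz \cite{Sch}. We do not claim this part as new. We derive it again, using the moment map in the spirit of \cite{Sch}, because the next cohomology group is needed. That group is a derived functor of differential operators in the sense of \cite{SvdB}.

In (D), stationarity on all surfaces is the principle of Lagrangian multiforms \cite{LN,SNC}, familiar also from the group manifold approach to supergravity. The closed $M$-form that we use is the conserved current of \cite{Vcur,GVsieg}. The passage from such a current to a Lagrangian follows the idea of \cite{Kh,Gr}.

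Section \ref{s2} translates symmetries and deformations into cohomology. Sections \ref{s3} and \ref{s4} compute this cohomology in the multilinear and linear sectors. Statements (A)--(C) and their superspace version are derived in section \ref{s5}, and (D) in section \ref{s6}. Section \ref{s7} discusses the scope of the results.

\section{Unfolded Equations and Local Functions}\label{s2}

\subsection{Fields}

Let $G=O(r)$ and let $W$ be a finite-dimensional $G$-module. The field $C(y|X)$ is a $W$-valued formal power series in $y$ with $C(gy|X)=gC(y|X)$ for $g\in G$. For $r=1$, a sum of $m$ trivial and $n$ sign representations gives $m$ scalars and $n$ svectors.

The fields are real, a complex field being counted as two real ones. Functions of the fields are complex valued, and all algebras, groups and modules are complexified. The components in any summand of $W$ may be Grassmann odd. Symmetry of tensors then means graded symmetry, and we omit the resulting signs.

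Let $S_K=\C[\Lambda]$ be the polynomial ring in an $M\times K$ matrix with rows $\Lambda_\ga$. For $K=r$ we write $S=\C[\gl]$. The polynomial ring $R=\C[p_{\ga\gb}]$ acts on $S_K$ by $p_{\ga\gb}=\Lambda_\ga\cdot\Lambda_\gb$. Symmetric pairs of indices are abbreviated to $A,B$. The components of $C$ are labeled by the $R$-module
\be
N=\Hom_G(W,S)=(S\otimes W^*)^G\,,\qquad C_n=\langle n(\p_y),C\rangle\big|_{y=0}\,.
\ee
In this notation (\ref{unf}) reads
\be\label{comp}
\p_AC_n=C_{p_An}\,.
\ee
The module $N$ is a direct summand of $S\otimes W^*$, and it is annihilated by all $(r+1)\times(r+1)$ minors of $p$. By classical invariant theory $S^G$ is generated by the $p_A$, and $N$ is finitely generated over $R$ \cite{Weyl}.

Let $\F$ be the algebra of smooth functions of $X\in U$ and of finitely many $C_n$. These are the local functions taken on shell. It is an $R$-module on which $p_A$ acts as the total derivative $P_A$ defined by (\ref{comp}). More generally, if $\cO$ is any vector space with commuting operators $\p_A$, we regard $\cO\otimes S_K$ as an $R$-module with
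\be\label{P}
P_{\ga\gb}=\p_{\ga\gb}+\Lambda_\ga\cdot\Lambda_\gb\,.
\ee
The same rule applies to $\cO\otimes N^{\otimes k}$, which is a direct summand of a finite sum of copies of $\cO\otimes S_{kr}$. The local functions linear in $C$ form $C^\infty(U)\otimes N$.

\subsection{Symmetries and Deformations}\label{s22}

For an $R$-module $\mathcal B$, consider forms in $dX^A$ with coefficients in $\Hom_\C(N,\mathcal B)$, and the differential
\be\label{hatD}
(\hat DF)(n)=dX^A\wedge\big(P_AF(n)-F(p_An)\big)\,.
\ee
This complex comes from the Koszul resolution of $N$, so its cohomology is
\be
H^j(\mathcal B):=\Ext^j_R(N,\mathcal B)\,.
\ee
A finite free resolution of $N$ computes the same groups by a complex
\be\label{fin}
\mathcal B^{d_0}\xrightarrow{\ \delta\ }\mathcal B^{d_1}\xrightarrow{\ \delta\ }\mathcal B^{d_2}\to\cdots
\ee
whose maps are matrices of polynomials in $P_A$. The first map is the operator of the dynamical equations, such as (\ref{eqs}). The second gives their Bianchi identities.

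A local transformation $\delta C_n=F(n)\in\F$ is a symmetry precisely when $\hat DF=0$. So the local symmetries form $H^0(\F)$.

To describe the higher spin symmetries, let $\mathcal W$ be the Weyl algebra of differential operators on $S$. Let $hs$ be the image of $(\mathcal W\otimes\mathrm{End}\,W^*)^G$ in $\mathrm{End}\,N$. An element $t\in hs$ gives the symmetry
\be\label{Ft}
F_t(n)=e^{-X^Ap_A}\,t\,e^{X^Ap_A}\,n\ \in\ \C[X]\otimes N\,.
\ee
On $C(y|X)$ these are the operators built from $\p_y$ and $y+2X\p_y$, as in \cite{V}. For $r=1$, $G$-invariance says that the diagonal blocks are even and the off-diagonal blocks are odd in the oscillators. This is the definition of $hgl(m,n|2M;\C)$.

A \emph{local deformation} is a system
\be\label{def}
\p_AC_n=C_{p_An}+\sum_{k\ge1}g^kV^k_A(n)\,,\qquad V^k_A\in\Hom_\C(N,\F)\,.
\ee
We identify $F\in\Hom_\C(N,\F)$ with the derivation of $\F$ that sends $C_n$ to $F(n)$ and $X$ to zero. Then $\hat DF=dX^A[P_A,F]$. The deformation is \emph{consistent} if the derivations $P_A+\sum g^kV^k_A$ commute.

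The lowest nonzero term of a consistent deformation obeys $\hat DV^k=0$. If $V^k=\hat DF$, conjugation by $\exp(g^kF)$ removes it and changes only higher orders. This conjugation is a field redefinition that is local at each order in $g$. Hence (B) follows by induction once we show that $H^1(\F)=0$.

\subsection{Algebraic Tools}\label{s23}

We use two published results.

The first is the Ehrenpreis--Malgrange--Palamodov theorem \cite{Hor}. For convex open $U$ and any finitely generated $R$-module $N$, one has $\Ext^j_R(N,C^\infty(U))=0$ for $j>0$.

The second concerns the local cohomology $H^j_I$ of an ideal $I\subset S$ \cite{Eis}. The group $H^0_I$ consists of the $I$-torsion elements, those killed by a power of $I$. The functors $H^j_I$ have long exact sequences and commute with direct limits. Let $\Gamma$ be the quotient of a polynomial ring over $S$ by $q\ge0$ equations that define a set of codimension $q$. Then $\Gamma$ is Cohen--Macaulay, and $H^j_I(\Gamma)=0$ for all $j$ smaller than the codimension of the zero set of $I$ in $\mathrm{Spec}\,\Gamma$.

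We also need two elementary observations.

\medskip\noindent
(i) \emph{Let $f,h\in R$ annihilate $N$. If $f$ is injective on $\mathcal B$, then $H^0(\mathcal B)=0$. If, in addition, $h$ is injective on $\mathcal B/f\mathcal B$, then $H^1(\mathcal B)=0$.}

The image of a homomorphism from $N$ is killed by $f$, which gives the first claim. In the same way $H^0(\mathcal B/f\mathcal B)=0$. The long exact sequence of $0\to\mathcal B\xrightarrow{f}\mathcal B\to\mathcal B/f\mathcal B\to0$ now shows that $f$ is injective on $H^1(\mathcal B)$. But $f$ acts there by zero.

\medskip\noindent
(ii) \emph{Give the variables of $S_K$ nonnegative integer weights. Suppose that on $\cO\otimes S_K$ the terms of highest weight in $f$ and $h$ are $a\otimes f_0$ and $a\otimes h_0$, where $a$ is invertible on $\cO$ and $f_0,h_0$ are nonzero polynomials. Then $f$ is injective. If $f_0$ and $h_0$ are coprime, $h$ is injective modulo $f$.}

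Injectivity of $f$ follows from the top weight and does not involve $h$. Let $hb=fb'$ with $b\neq0$. Comparing top weights and expanding in a basis of $\cO$, we find that the top part of $b$ is divisible by $f_0$. Write it as $(a\otimes f_0)e$. The replacement $(b,b')\to(b-fe,b'-he)$ preserves the relation and lowers the weight of $b$. By induction $b$ lies in the image of $f$.

\medskip
In what follows, $f$ and $h$ are the principal minors of $p$ on the index sets
\be\label{fh}
\{1,\dots,r,r+1\}\qquad\text{and}\qquad\{1,\dots,r,r+2\}\,.
\ee
The first exists for $M\ge r+1$ and the second for $M\ge r+2$. Throughout sections \ref{s3}, \ref{s4} and \ref{s51}, claims about $H^0$ assume $M\ge r+1$ and claims about $H^1$ assume $M\ge r+2$.

\section{Multilinear Sector}\label{s3}

Let $K\ge r+1$ and give all entries of $\Lambda$ weight one. By (\ref{P}), the leading terms of $f$ and $h$ have $a=1$. The polynomials $f_0$ and $h_0$ are the Gram determinants of the rows (\ref{fh}) of $\Lambda$. They are nonzero because $K\ge r+1$.

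They are also coprime. The group $SL(r+1)$, acting on the first $r+1$ rows, preserves $f_0$. It is connected and has no nontrivial characters, so it preserves each irreducible factor of $f_0$. A factor that divides $h_0$ does not depend on $\Lambda_{r+1}$. By invariance it depends on none of the first $r+1$ rows, and so it is constant.

Observations (i) and (ii) now give, for an arbitrary $\cO$,
\be\label{big}
H^0(\cO\otimes S_K)=0\,,\qquad H^1(\cO\otimes S_K)=0\qquad(K>r)\,.
\ee
Passing to direct summands,
\be\label{multi}
H^0(\cO\otimes N^{\otimes k})=0\,,\qquad H^1(\cO\otimes N^{\otimes k})=0\qquad(k\ge2)\,.
\ee

For example, (\ref{big}) with $r=1$ and $K=2$ shows that a rank-two current cannot be a nontrivial source for (\ref{eqs}) when $M\ge3$. This holds whatever the dependence of the coupling on $X$.

\section{Linear Sector}\label{s4}

For $K=r$ the Gram determinants vanish, so this argument fails. Denote by $H^j_d(\cO)$ the cohomology of $d=dX^A\p_A$ with coefficients in $\cO$. We show that if
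\be\label{poinc}
\C[X]\subset\cO\,,\qquad H^0_d(\cO)=\C\,,\qquad H^1_d(\cO)=0\,,
\ee
then
\be\label{lin}
H^0(\cO\otimes N)=hs\,,\qquad H^1(\cO\otimes N)=0\,.
\ee
The conditions (\ref{poinc}) hold for $\cO=C^\infty(U)$. Since
\be\label{avg}
H^j(\cO\otimes N)=\big(H^j(\cO\otimes S)\otimes W^*\big)^G\,,
\ee
we may work with $\cO\otimes S$.

\subsection{Reduction to Polynomial Coefficients}

Put $Q=\cO/\C[X]$. The Poincar\'e lemma for polynomials and (\ref{poinc}) give $H^0_d(Q)=H^1_d(Q)=0$. We claim that
\be\label{Q}
H^0(Q\otimes S)=0\,,\qquad H^1(Q\otimes S)=0\,.
\ee

Give the row $\gl_1$ weight zero and all other rows weight one. The top part of $f(P)$ has weight $2r$. It is the determinant of the $(r+1)\times(r+1)$ matrix $\gl_\ga\cdot\gl_\gb$ with $\p_{11}$ added to the $(1,1)$ entry. The Gram determinant itself is zero, so only the cofactor of that entry contributes. The same applies to $h$, and the two top parts are
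\be
\p_{11}\otimes\det(\gl_2,\dots,\gl_r,\gl_{r+1})^2\,,\qquad
\p_{11}\otimes\det(\gl_2,\dots,\gl_r,\gl_{r+2})^2\,.
\ee
The two determinants are irreducible and not proportional. By (i) and (ii), the groups (\ref{Q}) vanish if $Q$ is replaced by its localization $Q[\p_{11}^{-1}]$.

The operators $\p_A\otimes1$ commute with the complex (\ref{fin}), and localization is exact. Hence every class in (\ref{Q}) is killed by a power of $\p_{11}$. After a change of basis, the same holds for $v^\ga v^\gb\p_{\ga\gb}$ with any $v\ne0$. Finitely many such operators span all the $\p_A$. So if one of the groups (\ref{Q}) is nonzero, it contains a nonzero class $[J]$ killed by every $\p_A$.

In degree zero this contradicts $H^0_d(Q)=0$. In degree one we have $\p_AJ=\delta F_A$ for some $F_A$. Then $\p_AF_B-\p_BF_A$ belongs to $H^0(Q\otimes S)=0$. Since $H^1_d(Q)=0$, it follows that $F_A=\p_AF$. Therefore $\p_A(J-\delta F)=0$, so $J=\delta F$, again a contradiction. This proves (\ref{Q}).

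Define
\be
E^j=H^j(\C[X]\otimes S)\,.
\ee
By (\ref{Q}) and the long exact sequence, $H^0(\cO\otimes S)=E^0$, and $H^1(\cO\otimes S)$ is a quotient of $E^1$. Multiplication by $\gl$ commutes with $P_A$, so the $E^j$ are $S$-modules. We compute them first where $\gl$ has maximal rank.

\subsection{Generic Twistor Momenta}\label{s42}

The algebra $\mathfrak g=o(r)$ acts on $S$ by vector fields. Set $\K=\mathcal W\otimes_{U(\mathfrak g)}W$. The formula
\be\label{ev}
\epsilon(t\otimes w)(n)=e^{-X^Ap_A}\,t\big(e^{X^Ap_A}\,n(w)\big)
\ee
defines an $S$-linear and $G$-equivariant map $\epsilon:\K\to E^0$. Let $\gl'$ be the matrix of the first $r$ rows of $\gl$, and let $\Delta=\det\gl'$. We show that, after $\Delta$ is inverted, $\epsilon$ is an isomorphism and $E^j=0$ for $j>0$.

Split the indices as $\ga=(i,a)$ with $i\le r<a$, and put $p'=(p_{ij})$. Let $\pi_l$ be the independent entries $p_{i\ga}$. Choose coordinates $x^l$ so that $X^Ap_A=x^l\pi_l+X^{ab}p_{ab}$. Then
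\be
R[1/\det p']=T[z]\,,\qquad T=\C[\pi,1/\det p']\,,\qquad
z_{ab}=p_{ab}-p_{ai}(p'^{-1})^{ij}p_{jb}\,.
\ee
On $S_\Delta=S[\Delta^{-1}]$ one has $\det p'=\Delta^2$ and $z_{ab}=0$.

In the coordinates $(\gl',p_{ia})$, the map $\gl\mapsto\pi$ is the product of $GL(r)\to GL(r)/O(r)$ with an identity map. It is thus a principal $G$-bundle over the affine variety $\mathrm{Spec}\,T$. This has two consequences. First, $N'=N[1/\det p']$ is a projective $T$-module, and
\be\label{desc}
\Hom_T(N',S_\Delta)=S_\Delta\otimes W\,.
\ee
Second, there are vector fields $\eta^l$ with $\eta^l\pi_k=\delta^l_k$ which, together with a basis of $\mathfrak g$, form an $S_\Delta$-basis of all vector fields.

On $\C[X]\otimes S_\Delta$, the operator $\det P'$ is $\Delta^2$ plus a commuting locally nilpotent operator, so it is invertible. The Ext groups may therefore be computed over $T[z]$. The elements $z_{ab}$ act as $\p_{ab}+\rho_{ab}$, where $\rho_{ab}$ is a power series in $\p/\p x^l$ with coefficients in $S_\Delta$ and no constant term. The operator $X^{ab}\rho_{ab}$ lowers the degree in $x$. Its exponential is thus well defined and commutes with the action of $T$, and
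\be
z_{ab}(P)=e^{-X\rho}\,\p_{ab}\,e^{X\rho}\,.
\ee

The Koszul complex of the $z_{ab}$, tensored over $T$ with $N'$, is a projective resolution of $N'$ over $T[z]$. The Poincar\'e lemma in the variables $X^{ab}$ now gives
\be
E^j_\Delta=0\quad(j>0)\,,\qquad E^0_\Delta=\Hom_T\big(N',\C[x]\otimes S_\Delta\big)\,.
\ee
The second identification is restriction to $X^{ab}=0$.

Filter $E^0_\Delta$ by the degree in $x$. By projectivity of $N'$ and (\ref{desc}), the associated graded module is $\C[x]\otimes S_\Delta\otimes W$. Let $\eta^k$ be an ordered monomial with multi-index $k$, and let $w_s$ be a basis of $W$. By (\ref{ev}), the leading term of $\epsilon(\eta^k\otimes w_s)$ is $x^k\otimes w_s$. These images therefore form an $S_\Delta$-basis of $E^0_\Delta$.

On the other hand, the elements $\eta^k\otimes w_s$ span $\K_\Delta$, because generators of $\mathfrak g$ can be moved to the right without raising the order. Hence they form a basis of $\K_\Delta$ compatible with the order filtration, and $\epsilon_\Delta$ is an isomorphism.

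Permuting rows gives the same result for every $r\times r$ minor of $\gl$. Let $I\subset S$ be the ideal of these minors. We have shown that $\ker\epsilon$, $\mathrm{coker}\,\epsilon$ and $E^1$ are $I$-torsion.

\subsection{Degenerate Twistor Momenta}

To exclude this torsion we prove that
\be\label{depth}
H^j_I(S)=H^j_I(\K)=0\qquad\text{for }j\le M-r\,.
\ee
The matrices $\gl$ of rank $r-s$ have codimension $s(M-r+s)$, which gives the claim for $S$. For $r=1$ the module $\K$ is free over $S$, and nothing more is needed.

For general $r$, let $\xi$ be the symbol of $\p/\p\gl$ and put
\be
\Gamma=\C[\gl,\xi]\big/(\gl^T\xi-\xi^T\gl)\,.
\ee
The $q=\frac12r(r-1)$ relations are the symbols of the generators of $\mathfrak g$, and they are linear in $\xi$. At a fixed $\gl$ of rank $r-s$, their linear dependencies are the antisymmetric matrices $a$ with $\gl a=0$. These form a space of dimension $\frac12s(s-1)$. The part of $\mathrm{Spec}\,\Gamma$ over this stratum thus has dimension
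\be
2Mr-q-s(M-r)-\tfrac12s(s+1)\,.
\ee
So $\Gamma$ is a complete intersection, and the zero set of $I$ has codimension $M-r+1$ in it. By section \ref{s23}, $H^j_I(\Gamma)=0$ for $j\le M-r$.

The order filtration gives a surjection $\Gamma\otimes W\to\mathrm{gr}\,\K$. The basis found in section \ref{s42} shows that it is an isomorphism once any minor is inverted. Its kernel is therefore $I$-torsion, and so it is zero. Each graded piece of $\K$ is thus a direct summand of the $S$-module $\Gamma\otimes W$. Induction on the order and passage to the direct limit prove (\ref{depth}).

Now let $M\ge r+1$. The kernel of $\epsilon$ lies in $H^0_I(\K)=0$. The module $E^0$ is a submodule of a free $S$-module, so $H^0_I(E^0)=0$. Hence the torsion module $\mathrm{coker}\,\epsilon$ embeds into $H^1_I(\K)=0$. We conclude that $E^0=\K$.

Let $M\ge r+2$. For $\mathcal B=\C[X]\otimes S$, the terms of (\ref{fin}) are free $S$-modules. Denote the cocycles and coboundaries of degree one by $Z^1$ and $B^1$, so that
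\be
0\to B^1\to Z^1\to E^1\to0\,,\qquad 0\to\K\to\mathcal B^{d_0}\to B^1\to0\,.
\ee
Since $H^0_I(Z^1)=0$ and $H^1_I(\mathcal B^{d_0})=0$, the long exact sequences give
\be
E^1=H^0_I(E^1)\hookrightarrow H^1_I(B^1)\hookrightarrow H^2_I(\K)=0\,.
\ee

Finally, taking $G$-invariants is exact. So by (\ref{avg}) every element of $H^0(\cO\otimes N)$ has the form (\ref{Ft}), and
\be\label{hs}
hs=(\K\otimes W^*)^G\,.
\ee
This proves (\ref{lin}). For $r=1$ we have $\mathfrak g=0$, and (\ref{hs}) is $hgl(m,n|2M;\C)$ with no further relations.

\section{Higher Spin Symmetries and Interactions}\label{s5}

\subsection{Completeness and Rigidity}\label{s51}

A local function need not be determined by its Taylor series in $C$, so we use variations instead. The $k$-th variation of $F\in\F$ with respect to the fields is a symmetric element $F^{(k)}\in\F\otimes N^{\otimes k}$. Because (\ref{comp}) is linear, taking variations commutes with $P_A$. Formula (\ref{multi}) applies with $\cO=\F$.

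Let $F$ be a symmetry. Then $F^{(2)}\in H^0(\F\otimes N^{\otimes2})=0$, so $F$ is affine in $C$. The affine functions form the $R$-module
\be\label{aff}
C^\infty(U)\ \oplus\ C^\infty(U)\otimes N\,.
\ee
The group $H^0(C^\infty(U))$ is the space of solutions of (\ref{comp}). By (\ref{lin}), the second summand contributes $hs$. This proves (A).

Now let $V$ be a one-form with $\hat DV=0$. By (\ref{multi}), $V^{(2)}=\hat DF_2$ for a unique $F_2$ with values in $\F\otimes N^{\otimes2}$. Uniqueness makes $F_2$ symmetric. Its variation obeys $\hat DF_2^{(1)}=V^{(3)}$, and uniqueness for $k=3$ makes $F_2^{(1)}$ totally symmetric. These are the integrability conditions for $F_2$ to be a second variation. Explicitly,
\be
F=\int_0^1ds\,(1-s)\,F_2\big|_{sC}(C,C)
\ee
is local and satisfies $F^{(2)}=F_2$.

The cocycle $V-\hat DF$ therefore takes values in (\ref{aff}). Its field-independent part is exact by the Ehrenpreis--Malgrange--Palamodov theorem, and its linear part is exact by (\ref{lin}). Thus $H^1(\F)=0$, which proves (B).

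\subsection{Sharpness of the Bounds}

Take $W$ trivial, so that the dynamical field is a scalar $c$ and $N=S^G$.

For $M\le r$ we have $N=R$. There is no field equation, and $\delta c=c^2$ is a symmetry. So (A) fails.

For $M=r+1$ we have $N=R/(\det p)$ \cite{Weyl}. Then $H^1(\F)=\F/\det(P)\F$ and $H^2(\F)=0$, so every equation
\be\label{det}
\det(\p_{\ga\gb})\,c=g\,c^k\,,\qquad k\ge2\,,
\ee
is a consistent deformation. It is nontrivial. Indeed, since $2r\ge M$, the operator $\det P$ raises the $\Lambda$-degree of any nonzero element of $\F\otimes S_{2r}$ by $2M$, whereas the second variation of $c^k$ has degree zero. So (B) fails. For $r=1$, (\ref{det}) is the usual self-interaction of a $3d$ scalar.

\subsection{Coupling to Other Fields}

Let $\cO\supset\C[X]$ be the algebra of on-shell local functions of some other fields, which may include gauge potentials. The $\p_A$ are now their total derivatives, and the hypothesis of (C) is $H^0_d(\cO)=\C$. A deformation of the equations of these fields does not enter the first-order consistency condition for $C$. The vertices in (C) are therefore classified by $H^1$ of $\bigoplus_{k\ge1}\cO\otimes\mathrm{Sym}^kN$. By (\ref{multi}), only $k=1$ contributes.

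Choose closed one-forms $\omega_\nu$ representing a basis of $H^1_d(\cO)$, and adjoin potentials for them:
\be
\cO'=\cO\oplus\bigoplus_\nu\C[X]\,\varphi_\nu\,,\qquad d\varphi_\nu=\omega_\nu\,.
\ee
The connecting map $H^0_d(\cO'/\cO)\to H^1_d(\cO)$ is an isomorphism, and $H^1_d(\cO'/\cO)=0$. Hence $\cO'$ satisfies (\ref{poinc}).

By (\ref{lin}), $H^1(\cO'\otimes N)=0$, and $H^0(\cO'\otimes N)=hs$ already lies in $H^0(\cO\otimes N)$. The connecting map $H^0((\cO'/\cO)\otimes N)\to H^1(\cO\otimes N)$ is therefore an isomorphism. It sends $\varphi_\nu F_t$ to $\omega_\nu F_t$, so
\be
H^1(\cO\otimes N)=H^1_d(\cO)\otimes hs\,.
\ee
Every vertex is thus equivalent to $\sum_\nu\omega_\nu F_{t_\nu}$ with $d\omega_\nu=0$ on shell. This is (C).

\subsection{$osp(L,2M)$ Superspace}

In the superspace equation of \cite{V}, the rank-one field takes values in a module over the Clifford algebra with generators $\psi^i$, $i=1,\dots,L$. The covariant derivative is $\gamma^{-1}(d+d_\theta)\gamma$, where $\gamma=\gamma_X\gamma_\theta$ has the commuting factors
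\be
\gamma_X=\exp\Big(-X^{\ga\gb}\frac{\p^2}{\p y^\ga\p y^\gb}\Big)\,,\qquad
\gamma_\theta=\exp\Big(-\theta^\ga_i\psi^i\frac{\p}{\p y^\ga}\Big)\,.
\ee
Local functions may now depend on $\theta$ as well.

The operators $\gamma_\theta^{\pm1}$ are polynomials in $\p_y$, so $C\to\gamma_\theta C$ is an invertible local redefinition. It turns the covariant derivative into $D+d_\theta$. The superspace version of (\ref{hatD}) is then the tensor product of (\ref{hatD}) with the de Rham complex of polynomials in $\theta$ and $d\theta$. The cohomology of the latter consists of the constants. Thus $H^0$ and $H^1$ are unchanged, and (A) and (B) hold in superspace for every $L$.

In particular, the complexification of the algebra $hu(2^{{\cal N}-1},2^{{\cal N}-1}|8)$ of \cite{V} contains every local symmetry of the $osp(2{\cal N},8)$ multiplet that fixes the zero solution, and this multiplet is rigid.

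\section{Action Principle}\label{s6}

From now on $r=1$ and $M\ge2$. It was suggested in \cite{V} that an action might be found by adding auxiliary fields in the manner of Fierz and Pauli. For $M\ge3$ this cannot be done with a translation invariant quadratic density on $\M_M$ and finitely many auxiliary fields that are determined on shell by $c$ and $c_\ga$.

Indeed, such a density gives a square matrix of differential operators. Plane waves $e^{X^Ap_A}$ exist exactly where its determinant vanishes, and this set is empty or has codimension at most one. The plane waves of (\ref{eqs}) have $\mathrm{rank}\,p\le1$, a set of codimension $\frac12M(M-1)\ge3$. We therefore look for a Lagrangian form of lower degree.

\subsection{Lagrangian Form}

Let $C(y|X)$ and $\tC(\tilde y|X)$ be unconstrained power series. Write $C_{\ga_1\dots\ga_n}$ for the $y$-derivatives of $C$ at $y=0$, the first two being $c$ and $c_\ga$. Put
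\be
\tD=d+dX^{\ga\gb}\frac{\p^2}{\p\tilde y^\ga\p\tilde y^\gb}\,.
\ee
The substitution $\tilde y\to i\tilde y$ turns $\tD$ into $D$, so $\tD\tC=0$ describes a second copy of (\ref{eqs}). We take all components to be commuting. For even $M$ the form below pairs svectors with svectors, and they may equally be taken anticommuting.

Let $\Psi(\gl,\mu|X)$ be a $q$-form polynomial in $\gl$ and $\mu$. For forms $a(y|X)$ and $b(\tilde y|X)$ define
\be
\langle a,b\rangle_\Psi=\Psi(\p_y,\p_{\tilde y}|X)\wedge a\wedge b\,\big|_{y=\tilde y=0}\,.
\ee
Set $u=\gl-\mu$, $v=\gl+\mu$ and $e^\ga=dX^{\ga\gb}u_\gb$. Then $dX^{\ga\gb}(\gl_\ga\gl_\gb-\mu_\ga\mu_\gb)=v_\ga e^\ga$, and the Leibniz rule gives
\be\label{leib}
d\langle a,b\rangle_\Psi=\langle a,b\rangle_{\nabla\Psi}
+(-1)^q\Big(\langle Da,b\rangle_\Psi+(-1)^{\deg a}\langle a,\tD b\rangle_\Psi\Big)\,,
\ee
where $\nabla=d+v_\ga e^\ga$. The $M$-form
\be
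\Omega(u)=e^1\wedge\dots\wedge e^M
\ee
obeys $\nabla\Omega=0$, since $e^\ga\wedge\Omega=0$. We omit the subscript $\Omega$. The form $\langle C,\tC\rangle$ is the conserved current of \cite{Vcur,GVsieg}.

The Lagrangian and the action are
\be\label{L}
\cL=\langle DC,\tC\rangle\,,\qquad S_\Sigma=\int_\Sigma\cL\,,\qquad\dim\Sigma=M+1\,.
\ee
Because $\Omega\wedge dX^{\ga\gb}\gl_\ga\gl_\gb=\Omega\wedge dX^{\ga\gb}\mu_\ga\mu_\gb$, only the components of $C$ and $\tC$ with at most $M$ indices occur in $\cL$. From (\ref{leib}) and $D^2=0$,
\begin{align}
\delta\cL&=\langle DC,\delta\tC\rangle-\langle\delta C,\tD\tC\rangle+(-1)^Md\langle\delta C,\tC\rangle\,,\label{var}\\
d\cL&=(-1)^{M+1}\langle DC,\tD\tC\rangle\,.\label{dL}
\end{align}
By (\ref{var}), the presymplectic form is the conserved current evaluated on the variations. By (\ref{dL}), the action of a solution does not change when $\Sigma$ is deformed with its boundary fixed. For $M=2$ the surface is a domain in $\M_2$, and (\ref{L}) is an ordinary first-order action for $3d$ massless fields.

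\subsection{Field Equations}

We require $S_\Sigma$ to be stationary for every compact oriented $\Sigma$ and all variations that vanish near $\p\Sigma$. The variations enter the first two terms of (\ref{var}) without $X$-derivatives, and every $(M+1)$-plane is tangent to some $\Sigma$. Stationarity with respect to $\tC$ is therefore equivalent to
\be\label{EL}
\Omega(\p_y-\mu)\wedge DC\,\big|_{y=0}=0\qquad\text{for all }\mu\,.
\ee
A solution of (\ref{eqs}) extends, by taking symmetrized derivatives, to a solution of $DC=0$ \cite{V}. It then satisfies (\ref{EL}). It remains to prove the converse.

Define a linear functional on polynomials in $u$ that are quadratic in an auxiliary variable $w$:
\be
\mathcal R[u_{\ga_1}\cdots u_{\ga_n}w_\gamma w_\delta]
=\p_{\gamma\delta}C_{\ga_1\dots\ga_n}-C_{\ga_1\dots\ga_n\gamma\delta}\,.
\ee
Expanding (\ref{EL}) in $\mu$, we see that $\mathcal R$ annihilates all $u$-derivatives of the coefficients of $\Omega(u)\wedge dX^{\gamma\delta}w_\gamma w_\delta$.

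Restrict this form to the plane with coordinates $X^{11},X^{12},X^{22},X^{13},\dots,X^{1M}$. There $e^j=u_1\,dX^{1j}$ for $j\ge3$. Up to a sign, the coefficient is
\be
\Phi=u_1^{M-2}\det\begin{pmatrix}u_1&u_2&0\\0&u_1&u_2\\w_1^2&2w_1w_2&w_2^2\end{pmatrix}
=u_1^{M-2}(u_1w_2-u_2w_1)^2\,.
\ee
A change of basis only rescales $\Omega$. So each equation obtained from $\Phi$ holds in every basis.

For $0\le n\le M-2$, the derivative $\p_{u_2}^2\p_{u_1}^{M-2-n}\Phi$ is a nonzero multiple of $u_1^nw_1^2$. By polarization,
\be\label{aux}
C_{\ga_1\dots\ga_{n+2}}=\p_{(\ga_1\ga_2}C_{\ga_3\dots\ga_{n+2})}\,,\qquad 0\le n\le M-2\,.
\ee
This determines all auxiliary components of $C$ that occur in $\cL$.

The derivative $\p_{u_2}\p_{u_1}^{M-2}\Phi$ gives
\be
(M-1)\p_{12}c_1-\p_{11}c_2-(M-2)C_{112}=0\,.
\ee
The last term is absent for $M=2$. For $M\ge3$, (\ref{aux}) gives $C_{112}=\frac13(2\p_{12}c_1+\p_{11}c_2)$. In both cases
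\be\label{sv}
\tfrac13(M+1)\,(\p_{12}c_1-\p_{11}c_2)=0\,.
\ee

The derivative $\p_{u_1}^{M-2}\Phi$ gives
\be
\tfrac12M(M-1)\p_{22}C_{11}-2(M-1)\p_{12}C_{12}+\p_{11}C_{22}
-\tfrac12(M-2)(M-3)C_{1122}=0\,.
\ee
Here $C_{\ga\gb}=\p_{\ga\gb}c$. The last term is absent for $M=2,3$. For $M\ge4$, (\ref{aux}) gives $C_{1122}=\frac13(\p_{11}\p_{22}+2\p_{12}^2)c$. In all cases
\be\label{sc}
\tfrac13M(M+1)\,(\p_{11}\p_{22}-\p_{12}^2)\,c=0\,.
\ee

Polarization of (\ref{sv}) shows that each of $\p_{\ga\gb}c_\gamma$, $\p_{\ga\gamma}c_\gb$ and $\p_{\gb\gamma}c_\ga$ is the mean of the other two. Hence they are equal. Polarization of (\ref{sc}) shows the same for the three pairings of indices in $\p_{\ga\gb}\p_{\gamma\delta}c$. These are the equations (\ref{eqs}).

Variation with respect to $C$ gives the same result for $\tC$, with the opposite sign in (\ref{aux}). Indeed, the derivatives of $\Phi$ are homogeneous in $u$, so the substitution $\tilde y\to i\tilde y$ only rescales each equation.

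\subsection{Symmetries of the Action}

An element of $sp(2M)$ is given by constant matrices $\ga=\ga^T$, $\gb$ and $\kappa=\kappa^T$. It acts on $\M_M$ by the vector field
\be
\zeta=\ga+X\gb+\gb^TX+4X\kappa X\,.
\ee
The Lie derivative $\ell_\zeta$ satisfies $\ell_\zeta\,dX=dX\,B+B^TdX$, where $B=\gb+4\kappa X$. We let $C$ and $\tC$ transform by $\delta_+$ and $\delta_-$ respectively, with $\tilde y$ in place of $y$ for $\tC$:
\be
\delta_\pm=\ell_\zeta+y^TB\,\p_y+\tfrac12\tr B\pm y^T\kappa y\,.
\ee
The operator $\delta_+$ is the transformation of \cite{V}.

Put $Y=2\,\tr(\kappa\,dX)+4\,y^T\kappa\,dX\,\p_y$. Direct computation gives
\be
[\delta_\pm,d]=-Y\,,\qquad[\delta_\pm,\p_y^TdX\,\p_y]=\mp Y\,.
\ee
So $\delta_+$ commutes with $D$, and $\delta_-$ commutes with $\tD$.

Inside the bracket $\langle\,,\rangle$, the two terms $\pm y^T\kappa y$ act on $\Omega$ as $\p_\gl^T\kappa\p_\gl-\p_\mu^T\kappa\p_\mu$. This operator kills any function of $\gl-\mu$. The terms containing $B$ act as $\tr B+(Bu)^T\p_u$. On $\Omega$ this equals $\ell_\zeta$, because $\ell_\zeta e=dX\,Bu+B^Te$. Therefore, off shell,
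\be
\delta\cL=\ell_\zeta\cL\,.
\ee
The action is thus invariant when the fields and the surface are transformed together. This completes the proof of (D).

The higher spin transformations preserve $\cL$ in a weaker sense. The generators $\p_y$ and $y+2X\p_y$ act on the symbol $\Psi$ as $\gl$ and $\p_\gl+2X\gl$. Their counterparts for $\tC$ act as $\mu$ and $\p_\mu-2X\mu$. The two sets commute with each other and with $\nabla$. With $\Omega_\ga=\p\Omega/\p e^\ga$ one has
\be
(\gl+\mu)_\ga\Omega=\nabla\Omega_\ga\,,\qquad
\big[(\p_\gl+2X\gl)-(\p_\mu-2X\mu)\big]^\ga\Omega=\nabla(2X^{\ga\gb}\Omega_\gb)\,.
\ee
By induction on the degree, for each polynomial $t$ in the first set there is a polynomial $\tilde t$ in the second with $(t+\tilde t)\Omega=\nabla\Psi$. Under the corresponding transformation of $C$ and $\tC$, (\ref{leib}) gives
\be
\delta\cL=d\langle DC,\tC\rangle_\Psi+(-1)^{M-1}\langle DC,\tD\tC\rangle_\Psi\,.
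\ee
This is an exact form plus a term quadratic in the unfolded equations.

\section{Conclusions and Outlook}\label{s7}

The higher spin algebra found in \cite{V} accounts for all local symmetries of the equations in generalized (super)space, apart from shifts by solutions. For $M\ge3$ these equations have no nontrivial local deformation. This covers $M=4,8,16$, which correspond to conformal fields in four, six and ten dimensions. For rank $r$, rigidity starts at $M=r+2$. The rank-one equations follow from an invariant Lagrangian form of degree $M+1$.

These results have the following limits. Rigidity is perturbative in the coupling constant and assumes finitely many derivatives at each order. Statements (A) and (B) concern fields of a single rank. Statement (C) is of first order and does not cover sources independent of $C$, except for those excluded by (\ref{big}). The action uses two multiplets, and we have not studied its quantization.

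There is no conflict with the nonlinear higher spin theories in four dimensions, since (B) concerns equations that hold in all of $\M_M$. It does constrain the chain of dualities conjectured in \cite{V}, which involves interacting theories on the group manifolds $Sp(M)$. The free rank-one equations there are locally equivalent to the flat ones \cite{FST}. For $M\ge4$, such theories therefore cannot be local deformations of these equations alone. The possibilities that remain include vertices with infinitely many derivatives and couplings supported on submanifolds of $\M_M$. The surfaces in (\ref{L}), which are five-dimensional for $M=4$, may be a useful setting for the latter.

\end{document}
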